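# The minimum number of Schur triples in cyclic groups and abelian 2-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an explicit lower bound for the number of Schur triples in an $a$-element subset of an abelian group of order $n$. The bound is attained for every $a$ in every cyclic group, in every abelian $2$-group, and in every product of two such groups. This proves a conjecture of Samotij and Sudakov on $\mathbb Z_{2^r}$. It also shows that the optimal constant in their theorem on groups of type I is $(5-\sqrt{17})/6$. In addition, we determine the minimum in $\mathbb Z_3^r$ for every $a$.

## 1. Introduction

Let $G$ be an abelian group of order $n$. For $A\subseteq G$ put
$$\mathrm{ST}(A)=|\{(g_1,g_2,g_3)\in A^3: g_1+g_2=g_3\}|,\qquad f_G(a)=\min_{|A|=a}\mathrm{ST}(A).$$
Samotij and Sudakov [SS] posed the problem of determining $f_G$. The group $G$ has *type I($p$)* if $n$ has a prime factor congruent to $2$ modulo $3$ and $p$ is the least such factor.

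### Previous results

The zeros of $f_G$ were determined by Diananda and Yap [DY] and Green and Ruzsa [GR]. Beyond that, the best results we know of are the following.

* For $G=\mathbb Z_p$ with $p$ prime, $f_G$ is known [HMY, SS]. See also Lev [L].
* For $G=\mathbb Z_2^r$, $f_G$ is known [SS]. Huczynska, Rakhmonov and Yip [HRY] extended this to longer equations and to distinct sets.
* For $G$ of type I($p$) and $0\le t\le\delta n/p$, where $\delta=1/82$, it is proved in [SS] that
$$f_G\Big(\frac{(p+1)n}{3p}+t\Big)=\frac{3tn}{p}+\mathbf 1[p\ne2]\,t^2. \tag{1}$$
* For $G=\mathbb Z_3^r$, the value $f_G(a)$ was found in [SS] for $a$ slightly above $n/3$, and by Johnson and Ravi [JR] for $a\le 2n/3$.
* For $G=\mathbb Z_{2^r}$, it is conjectured in [SS] that $\mathrm{ST}$ is minimised by taking first the odd residues, then those congruent to $2$ modulo $4$, and so on. Long and Wagner [LW] proved the case $a=2^{r-1}+1$.

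The solution in $\mathbb Z_p$ rests on Pollard's theorem [P]. Its extensions to general groups, such as those in [GR] and by Grynkiewicz and Wang [GW], lose terms that matter for an exact answer.

### New results

Define
$$\mu(k)=\max_{q\mid k}\ \frac kq\Big\lfloor\frac{q+1}3\Big\rfloor .$$
The group $\mathbb Z_k$ has a sum-free set of size $\mu(k)$, obtained by pulling back a middle interval of $\mathbb Z_q$. We have $\lfloor k/3\rfloor\le\mu(k)\le k/2$, and $\mu(k)=k/2$ for even $k$.

For real $x$, let $u\in[0,1]$ be the distance from $x$ to the nearest odd integer, and put
$$\eta(x)=(1-u)(1-5u)\in[-\tfrac45,1].$$
For $1\le s\le n$, let $e(n,s)$ be the largest of the following *candidates*:

* **(I)** $(3s-2k)^2$, where $k\mid n$ and $0\le k-s\le\mu(k)$;
* **(II)** $h^2\eta(s/h)$, where $h\mid n$ and $h\le s$.

Taking $h=1$ shows that $e(n,s)\ge0$.

**Theorem 1.** *For every abelian group $G$ of order $n$ and every $0\le a<n$,*
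$$f_G(a)\ \ge\ \frac{(3a-n)^2-e(n,n-a)}4 .$$
*Equality holds for all $a$ if $G\cong P\times\mathbb Z_m$, where $P$ is any abelian $2$-group and $m$ is odd.*

This determines $f_{\mathbb Z_n}$ for every $n$, and shows that $f_G\ge f_{\mathbb Z_n}$ for every abelian group $G$ of order $n$. It contains the formulas for $\mathbb Z_p$ and $\mathbb Z_2^r$.

**Corollary 2.** *Let $G$ be an abelian $2$-group of order $n$, let $0\le a<n$, and let $k$ be the least power of $2$ with $k\ge n-a$. Then*
$$f_G(a)=(n-k)(3a+k-2n).$$
*In particular, the Samotij–Sudakov conjecture on $\mathbb Z_{2^r}$ is true.*

**Corollary 3.** *Let $\delta_0=(5-\sqrt{17})/6=0.146\ldots$.*

1. *If $G$ has type I($p$), then (1) holds for $0\le t\le\delta_0n/p$. This is false for every larger absolute constant.*
2. *If $n$ has no prime factor congruent to $2$ modulo $3$, then $f_G(a)\ge2(a-n/3)^2$ for all $a\ge n/3$. The constant $2$ is best possible.*

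The bound of Theorem 1 is not always attained in $\mathbb Z_3^r$, but our lemmas settle that group too. With $h$ and $k$ ranging over powers of $3$, define
$$M_3(s)=\begin{cases}h^2+2(s-h)^2,& h\le s\le 2h,\\ k^2-3ks+3s^2,& 2k/3\le s\le k.\end{cases}$$

**Theorem 4.** *If $G=\mathbb Z_3^r$ and $0\le a<n=3^r$, then $f_G(a)=n^2-3a(n-a)-M_3(n-a)$.*

The range $a>2n/3$ is new. We do not determine $f_G$ for all abelian groups, and we do not classify the extremal sets.

**Method.** We pass to the complement $S$ of $A$. Pollard's induction, written as an identity, shows that a counterexample $S$ is close to a union of cosets of a subgroup $H$. We take $H$ as large as possible and round $S$ randomly to a subset of $G/H$. The maximality of $H$ gives a Pollard-type inequality for the rounded set with no error term. Averaging then produces the function $\eta$.

## 2. Reformulation and constructions

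For $S\subseteq G$ with $|S|=s$, inclusion–exclusion gives the standard identity
$$\mathrm{ST}(S)+\mathrm{ST}(G\setminus S)=n^2-3ns+3s^2. \tag{2}$$
Put $\Delta(S)=4\,\mathrm{ST}(S)-3s^2$. Then $4\,\mathrm{ST}(G\setminus S)=(3s-2n)^2-\Delta(S)$. The inequality in Theorem 1 is therefore equivalent to
$$\Delta(S)\le e(n,s)\qquad\text{for all nonempty }S\subseteq G. \tag{3}$$

Set
$$\kappa(x)=1-3x+3x^2,\qquad \tau(x)=\frac{3x^2+\eta(x)}4,\qquad M(n,s)=\frac{3s^2+e(n,s)}4 .$$
Then (3) says that $\mathrm{ST}(S)\le M(n,s)$. The number $M(n,s)$ is the largest of the values $k^2\kappa(s/k)$ with $k$ as in (I) and $h^2\tau(s/h)$ with $h$ as in (II).

Between consecutive integers, $\tau$ is a quadratic with leading coefficient $2$, and $\tau(j)=\lceil 3j^2/4\rceil$ for integers $j$. In particular, $\tau(1+y)=1+2y^2$ for $0\le y\le1$. The derivative of $\eta$ drops from $6$ to $-6$ at odd integers and from $4$ to $-4$ at even integers. Hence $\tau(x)-2x^2$ is concave.

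We shall also use that
$$h\mid k\quad\Longrightarrow\quad h^2\eta(s/h)\le(3s-2k)^2. \tag{4}$$
Indeed, let $u$ be the distance from $s/h$ to the nearest odd integer. If $u\ge1/5$, the left side is at most $0$. Otherwise, since $2k/h$ is even, $|3s-2k|\ge h(1-3u)>0$, while $\eta(s/h)=(1-3u)^2-4u^2$.

**Proposition 5.** *If $G=P\times\mathbb Z_m$ is as in Theorem 1 and $1\le s\le n$, then some $s$-element set $S\subseteq G$ has $\Delta(S)\ge e(n,s)$.*

*Proof.* For a candidate (I), take a subgroup $K$ of order $k$. If $k$ is even, $K$ has a subgroup of index two. If $k$ is odd, $K$ is cyclic. In both cases $K$ has a sum-free subset $V$ of size $k-s$. By (2) applied in $K$, we have $\Delta(K\setminus V)=(3s-2k)^2$.

For a candidate (II), let $q$ be the odd part of $n/h$. If $s>hq$, let $k$ be the least number of the form $2^ihq$ that is at least $s$. Then $k$ is even, $k\mid n$ and $k-s<k/2$. So $k$ gives a candidate (I), which is at least as large by (4).

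If $s\le hq$, take subgroups $H\le K$ of orders $h$ and $hq$. The quotient $K/H$ has odd order, so it is isomorphic to $\mathbb Z_q$. Write $s/h=j+y$, where $j\ge 1$ is an integer and $0\le y<1$. List the cosets in the order $0,1,-1,2,-2,\dots$. Let $S$ consist of the first $j$ cosets and any $yh$ elements of the next one, whose label we call $\nu$.

Count only the Schur triples whose labels form a Schur triple in $\mathbb Z$. The first $j$ labels contain $\lceil3j^2/4\rceil$ such triples. The only triples of labels that use $\nu$ more than once are $(0,\nu,\nu)$ and $(\nu,0,\nu)$. Thus the count, divided by $h^2$, is a quadratic in $y$ with leading coefficient $2$ and values $\tau(j)$ and $\tau(j+1)$ at $y=0$ and $y=1$. It therefore equals $\tau(j+y)$. ∎

It remains to prove (3).

## 3. Sets concentrated in a subgroup

**Lemma 6.** *Let $K\le G$, $S\subseteq G$ and $U=S\setminus K$. Then*
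$$\mathrm{ST}(S)\le \mathrm{ST}(S\cap K)+3|U|^2.$$
*The constant $3$ can be replaced by $2$ unless more than half of $U$ lies in one coset of order two in $G/K$.*

*Proof.* For a coset $C$ of $K$, put $w_C=|U\cap C|$. Consider the Schur triples $(g_1,g_2,g_3)$ of $S$ that are not contained in $K$. At most $|U|^2$ of them have $g_2,g_3\in U$. If $g_2\in K$, then $g_1,g_3\in U$ lie in the same coset. If $g_3\in K$, then $g_1,g_2\in U$ lie in opposite cosets. So the number of these triples is at most
$$|U|^2+\sum_Cw_C(w_C+w_{-C}).$$
We always have $w_C+w_{-C}\le2|U|$. Moreover $w_C+w_{-C}\le|U|$ unless $C=-C$ and $w_C>|U|/2$. ∎

**Lemma 7.** *Let $c\in\{2,3\}$ and $0\le y\le x/2$.*

1. *If $1/2\le x$ and $x+y\le1$, then $\kappa(x+y)\ge\kappa(x)+3y^2$.*
2. *If $1/2\le x\le1\le x+y$, then $1+c(x+y-1)^2\ge\kappa(x)+cy^2$.*
3. *If $1\le x\le4/3$, then $1+c(x+y-1)^2\ge\tau(x)+cy^2$.*
4. *If $x\ge4/3$, then $\tau(x+y)\ge\tau(x)+3y^2$.*

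*In parts 2 and 3 we have $1\le x+y\le2$.*

*Proof.* In part 1, the difference of the two sides is $3y(2x-1)\ge0$.

In part 2, put $v=1-x$. The difference is $v(3-3v+cv-2cy)$, which is nonnegative because $v,y\le1/2$.

Part 3 follows from $\tau(x)=1+2(x-1)^2$.

In part 4, the difference is concave in $y$ and vanishes at $y=0$. At $y=x/2$, four times the difference equals
$$\tfrac34x^2+\eta(3x/2)-\eta(x).$$
For $4/3\le x\le2$ we have $\eta(x)\le0$, so this is at least $4/3-4/5>0$. For $x\ge2$ it is at least $3-9/5>0$. ∎

**Lemma 8.** *Let $n'$ be a proper divisor of $n$. Put $c=3$ if $n/n'$ is even and $c=2$ otherwise. If $s_0,s_1$ are integers with $1\le s_0\le n'$ and $0\le s_1\le s_0/2$, then*
$$M(n,s_0+s_1)\ge M(n',s_0)+cs_1^2.$$

*Proof.* If $d\mid n'$ and $d\le s\le2d$, then
$$M(n,s)\ge d^2+c(s-d)^2. \tag{5}$$
For $c=2$ this is (II) with $h=d$. For $c=3$ it is (I) with $k=2d$.

Let $d$ be the divisor of $n'$ in a candidate attaining $M(n',s_0)$. Apply Lemma 7 with $x=s_0/d$ and $y=s_1/d$, using part 1 or 2 for a candidate (I) and part 3 or 4 for a candidate (II). In parts 1 and 4, the divisor $d$ gives a candidate of the same kind for $(n,s_0+s_1)$. In parts 2 and 3, use (5). ∎

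## 4. Pollard's induction as an identity

In this section $Q$ is a finite abelian group. For $Z\subseteq Q$, write
$$\mathrm{Stab}(Z)=\{g:Z+g=Z\},\qquad \partial_Z(g)=|(Z+g)\setminus Z|.$$
The next lemma is the union–intersection induction used to prove Pollard's theorem [P] (see also [GR]), with nothing discarded.

**Lemma 9.** *Let $A,B\subseteq Q$ have sizes $a\ge b\ge1$. There are integers $0=j_0<\dots<j_r=b$ and sets $Y_1,\dots,Y_r\subseteq Q$ such that*
$$1_A*1_B=\sum_{i=1}^r(j_i-j_{i-1})1_{Y_i},\qquad |Y_i|=a+b-j_{i-1}-j_i,\qquad|\mathrm{Stab}(Y_i)|\ge j_i-j_{i-1}.$$

*Proof.* We induct on $b$. If every translate of $B$ that meets $A$ lies in $A$, then $B-B\subseteq\mathrm{Stab}(A)$. In that case $1_A*1_B=b\,1_{A+g}$ for any $g\in B$, and we take $r=1$.

Otherwise, after translating $B$, we may assume that $0<\ell:=|A\cap B|<b$. We have
$$1_A*1_B=1_{A\cup B}*1_{A\cap B}+1_{A\setminus B}*1_{B\setminus A}.$$
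Apply the induction hypothesis to both terms. Add $\ell$ to the integers obtained for the second term, and concatenate the two lists. ∎

Given $\varphi:Q\to[0,1]$ and $Y,Z\subseteq Q$, put
$$x=\sum_g\varphi(g),\qquad\varepsilon=1-\varphi(0),\qquad \mathcal B(Z)=\sum_g\varphi(g)\partial_Z(g),$$
$$\sigma_Y=\sum_{g\notin Y}\varphi(g),\qquad\rho_Y=\sum_{g\in Y}(1-\varphi(g)).$$

**Lemma 10.** *Let $0<\theta\le|Z|\le|Q|-\theta$. There are a set $Y\ne Q$ containing $0$ and real numbers $\alpha\ge0$ and $0<\beta\le\theta$ such that $|\mathrm{Stab}(Y)|\ge\alpha+\beta$ and*
$$\mathcal B(Z)\ge\theta(x-\theta)+(\theta-\beta)\varepsilon+\alpha\sigma_Y+\beta\rho_Y-\alpha\beta. \tag{6}$$
*If $\theta$ is an integer, so are $\alpha$ and $\beta$. If $\beta=\theta$, then $Y$ is a subgroup of order $\theta+\alpha$ and $\mathcal B(Z)\ge|Y|\sigma_Y$.*

*Proof.* Let $z=|Z|$ and apply Lemma 9 to $1_Z*1_{-Z}=z-\partial_Z$. This function equals $z$ at $0$, so every $Y_i$ contains $0$. Choose $i$ with $j_{i-1}\le z-\theta<j_i$, and set
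$$Y=Y_i,\qquad\alpha=z-\theta-j_{i-1},\qquad\beta=j_i-(z-\theta).$$
Then $|\mathrm{Stab}(Y)|\ge\alpha+\beta$ and $|Y|=2\theta+\alpha-\beta<z+\theta\le|Q|$.

Let $R=\sum_{l>i}(j_l-j_{l-1})1_{Y_l}$. We have $R(0)=\theta-\beta$ and
$$\sum_gR(g)=\sum_{l>i}\big((z-j_{l-1})^2-(z-j_l)^2\big)=(\theta-\beta)^2.$$
The terms with $l<i$ sum to at most $j_{i-1}$ at every point, so
$$\partial_Z\ge\theta+\alpha1_{Q\setminus Y}-\beta1_Y-R. \tag{7}$$
Multiplying by $\varphi$ and summing gives
$$\mathcal B(Z)\ge\theta x+\alpha\sigma_Y-\beta(|Y|-\rho_Y)-(\theta-\beta)^2+(\theta-\beta)\varepsilon,$$
which is (6).

If $\beta=\theta$, then $|Y|=\alpha+\beta\le|\mathrm{Stab}(Y)|$. Since $0\in Y$, this forces $Y=\mathrm{Stab}(Y)$. Also $R=0$, so (7) gives $\partial_Z\ge|Y|$ outside $Y$. ∎

By Cauchy–Schwarz, $(\sqrt\sigma+\sqrt\rho)^2\le(\sigma/\beta+\rho/\alpha)(\alpha+\beta)$ for $\alpha,\beta>0$. Hence, for nonnegative $\alpha,\beta,\sigma,\rho$,
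$$\alpha\sigma+\beta\rho<\alpha\beta\quad\Longrightarrow\quad\sqrt\sigma+\sqrt\rho<\sqrt{\alpha+\beta}. \tag{8}$$

## 5. Proof of Theorem 1

Suppose that (3) fails, and take a counterexample $S\subseteq G$ with $n$ minimal. Thus
$$\Delta(S)>e(n,s)\ge0. \tag{9}$$
By (2), $\Delta(S)\le(3s-2n)^2$. So $k=n$ is not allowed in (I), and therefore
$$n-s>\mu(n),\qquad s<2n/3. \tag{10}$$
Since $\mathrm{ST}(S)=\sum_{g\in S}(s-\partial_S(g))$, we also have
$$\Delta(S)=s^2-4\sum_{g\in S}\partial_S(g). \tag{11}$$

### Step 1. The set $S$ is not concentrated in a subgroup

**Claim A.** *Every proper subgroup $K$ satisfies $|S\setminus K|>s/3$.*

Suppose not, and put $s_0=|S\cap K|$ and $s_1=s-s_0\le s_0/2$. Let $c=3$ if $[G:K]$ is even and $c=2$ otherwise. Lemma 6, the minimality of $n$ and Lemma 8 give
$$\mathrm{ST}(S)\le M(|K|,s_0)+cs_1^2\le M(n,s),$$
contradicting (9).

**Claim B.** *Every subgroup $K$ with $|K|\le s$ satisfies $|S\setminus K|>s/2$.*

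Suppose not. If more than half of $S\setminus K$ lies in a coset $C$ of order two, then the subgroup $K\cup C$ misses fewer than $s/4$ elements of $S$. By Claim A it equals $G$. Then $n=2|K|\le2s$, so $n-s\le n/2=\mu(n)$, contradicting (10). Hence Lemma 6 applies with the constant $2$.

Write $k=|K|$, $|S\setminus K|=\sigma k$, $|K\setminus S|=\rho k$ and $u=\sigma-\rho=s/k-1\ge0$. Our assumption says that $\sigma+\rho\le1$, so $u\le1$ and $\rho\le(1-u)/2$. By Lemma 6 and (2) in $K$,
$$\mathrm{ST}(S)/k^2\le1-3\rho+3\rho^2+2\sigma^2=1+2u^2+\rho(4u+5\rho-3).$$
Therefore
$$\Delta(S)/k^2\le(1-u)(1-5u)+4\rho(4u+5\rho-3).$$
If $4u+5\rho\le3$, then $\Delta(S)\le k^2\eta(s/k)\le e(n,s)$. Otherwise, the bound $\rho\le(1-u)/2$ shows that the last term is at most $(1-u)(3u-1)$. Then $\Delta(S)/k^2\le-2u(1-u)\le0$. Both conclusions contradict (9).

### Step 2. A maximal periodic approximation

Call $X\subseteq G$ an *approximant* if $0\in X$, $X\ne G$ and
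$$\sqrt{|S\setminus X|}+\sqrt{|X\setminus S|}<\sqrt{|\mathrm{Stab}(X)|}.$$

An approximant exists. To see this, apply Lemma 10 with $Q=G$, $Z=S$, $\varphi=1_S$ and $\theta=s/2$, as (10) permits. By (9) and (11), $\mathcal B(S)<s^2/4=\theta(x-\theta)$. So (6) gives $\alpha\sigma_Y+\beta\rho_Y<\alpha\beta$, and $Y$ is an approximant by (8).

Choose an approximant whose stabiliser $H$ has the largest possible order $h$. From now on,
$$Q=G/H,\qquad q=|Q|,\qquad\varphi(C)=|S\cap C|/h,$$
and we use the notation of Section 4. In particular $x=s/h$.

Let $X\subseteq Q$ be the image of the chosen approximant. It contains $0$ and has trivial stabiliser. Put $\ell=|X|$, $\sigma=\sigma_X$, $\rho=\rho_X$ and $w=\sigma+\rho$. Then
$$x=\ell+\sigma-\rho,\qquad\sqrt\sigma+\sqrt\rho<1,\qquad1-w>2\min(\sigma,\rho). \tag{12}$$

If $0\in Y\subsetneq Q$ and $\alpha,\beta$ are positive integers with $\alpha+\beta\le|\mathrm{Stab}(Y)|$, then
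$$\alpha\sigma_Y+\beta\rho_Y\ge\alpha\beta. \tag{13}$$
Otherwise, by (8), the preimage of $Y$ would be an approximant with a larger stabiliser.

Claims A and B show that every proper subgroup $K$ of $Q$ satisfies
$$\sigma_K>x/3,\qquad\text{and}\qquad\sigma_K>x/2\ \text{ if }|K|\le x. \tag{14}$$

We have $\ell\ge2$. Indeed, suppose that $X=\{0\}$. If $x\ge1$, then $w<1$ gives $\sigma<x/2$. If $x<1$, then $\sigma<\rho$, and (12) gives $1-\rho>3\sigma$, so $\sigma<x/4$. Both contradict (14).

Since $|x-\ell|<1$, it follows that $x>1$. Hence $h$ gives a candidate (II):
$$h^2\eta(x)\le e(n,s). \tag{15}$$

Let $\theta$ be the positive integer with $2\theta-1\le x<2\theta+1$. Then $2\theta-1\le\ell\le2\theta+1$. We claim that
$$q\ge3\theta,\qquad\theta+1\le\ell\le q-\theta. \tag{16}$$
By (10), $x<q-\lfloor(q+1)/3\rfloor$. The right side is at most $2\theta-1$ when $q\le3\theta-1$, so $q\ge3\theta$. Next, $\ell\ge\max(2,2\theta-1)\ge\theta+1$. If $q\ge3\theta+1$, then $\ell\le2\theta+1\le q-\theta$. If $q=3\theta$, then $x<2q/3=2\theta$, so $\ell\le2\theta=q-\theta$. This proves (16).

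### Step 3. Random rounding

Define a random set $Z\subseteq Q$ by changing at most one element of $X$. For each $C\in Q$, let $Z=X\triangle\{C\}$ with probability $|\varphi(C)-1_X(C)|$. These probabilities sum to $w<1$. With the remaining probability, let $Z=X$.

We claim that
$$\frac1{h^2}\sum_{g\in S}\partial_S(g)\ \ge\ \mathbb E\,\mathcal B(Z)+w(1-\varepsilon)-\sigma^2-\rho^2. \tag{17}$$

Let $\tilde X,\tilde Z\subseteq G$ be the preimages of $X,Z$. Put $\psi=1_S-1_{\tilde X}$ and $\xi=1_{\tilde Z}-1_{\tilde X}$. For a real function $F$ on $G$, write $r_F(g)=\sum_yF(y)F(y+g)$.

On each coset of $H$, the expected sum of $\xi$ equals the sum of $\psi$. In particular $\mathbb E|\tilde Z|=s$. Since $1_{\tilde X}$ is constant on cosets, the mixed terms in the expansions of $r_{1_{\tilde X}+\psi}$ and $\mathbb E\,r_{1_{\tilde X}+\xi}$ also agree. Hence
$$\partial_S(g)-\mathbb E\,\partial_{\tilde Z}(g)=\mathbb E\,r_\xi(g)-r_\psi(g)=wh\,1_H(g)-r_\psi(g).$$
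Now sum over $g\in S$. We have $\sum_{g\in S}\partial_{\tilde Z}(g)=h^2\mathcal B(Z)$ and $|S\cap H|=h(1-\varepsilon)$. Also $r_\psi\le r_{1_{S\setminus\tilde X}}+r_{1_{\tilde X\setminus S}}$ pointwise, so $\sum_{g\in S}r_\psi(g)\le h^2(\sigma^2+\rho^2)$. This proves (17).

Let $u$ be the distance from $x$ to the nearest odd integer. Then $|x-2\theta|=1-u$, and $|\sigma-\rho|=|x-\ell|$ equals $u$ or $1-u$. It follows that
$$w-\sigma^2-\rho^2=u(1-u)+2\min(\sigma,\rho)\big(1-\max(\sigma,\rho)\big).$$
Since $(1-u)^2-4u(1-u)=\eta(x)$, equations (11) and (17) give
$$\Delta(S)/h^2\le\eta(x)-4\Gamma, \tag{18}$$
where
$$\Gamma=\mathbb E\,\mathcal B(Z)-\theta(x-\theta)-w\varepsilon+2\min(\sigma,\rho)\big(1-\max(\sigma,\rho)\big).$$
By (9), (15) and (18), we have $\Gamma<0$.

### Step 4. A Pollard-type inequality for the rounded set

**Claim C.** *Every value of $Z$ with $|Z|\le q-\theta$ satisfies $\mathcal B(Z)\ge\theta(x-\theta)+\varepsilon$.*

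Note that $|Z|\ge\ell-1\ge\theta$ by (16), and that $\varepsilon\le1$.

*Case $\theta=1$.* The subgroup $K=\mathrm{Stab}(Z)$ is proper, and $\partial_Z\ge|K|$ outside $K$. So $\mathcal B(Z)\ge|K|\sigma_K$.

* If $|K|=1$, then $\mathcal B(Z)\ge x-1+\varepsilon$.
* If $|K|\ge3$, or if $|K|=2\le x$, then (14) gives $\mathcal B(Z)>x$.
* If $|K|=2>x$, then $\ell=2$. As $|Z|$ is even, we get $Z=X$. This is impossible, because $X$ has trivial stabiliser.

*Case $\theta\ge2$.* Apply Lemma 10. If $\alpha=0$, the claim follows from (6), since $\beta\ge1$ and $\rho_Y\ge\varepsilon$. If $\alpha\ge1$ and $\beta\le\theta-1$, it follows from (6) and (13).

In the remaining case, $Y$ is a proper subgroup of order $m\ge\theta+1$ and $\mathcal B(Z)\ge m\sigma_Y$. We use (14) to show that $m\sigma_Y\ge\theta(x-\theta)+1$.

* If $m\le x$, then $m\sigma_Y>(\theta+1)x/2$, and
$$(\theta+1)x/2-\theta(x-\theta)-1=(\theta-1)(\theta+1-x/2)\ge0.$$
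* If $m>x\ge4$, then $m\sigma_Y>x^2/3\ge x^2/4+1\ge\theta(x-\theta)+1$.
* If $m>x$ and $x<4$, then $\theta=2$, $x\ge3$ and $m\ge4$. So $m\sigma_Y>4x/3\ge2x-3=\theta(x-\theta)+1$.

This proves Claim C.

### Step 5. Conclusion

If $\ell<q-\theta$, Claim C applies to every value of $Z$. Then $\Gamma\ge(1-w)\varepsilon\ge0$, a contradiction.

So $\ell=q-\theta$. Since $q\ge3\theta$ and $\ell\le2\theta+1$, the pair $(q,\ell)$ is either $(3\theta,2\theta)$ or $(3\theta+1,2\theta+1)$. In both cases $x<2q/3\le\ell$, so $\rho>\sigma$.

Claim C applies except on the event $|Z|=\ell+1$, which has probability $\sigma$. On that event, $W=Q\setminus Z$ has $\theta-1$ elements, and
$$\partial_Z(g)=\partial_W(g)=\theta-1-|W\cap(W+g)|.$$
Hence on that event
$$\mathcal B(Z)\ge(\theta-1)x-(\theta-1)^2=\theta(x-\theta)-(x-2\theta+1).$$
Using (12), we obtain
$$\Gamma\ge(1-\sigma-w)\varepsilon-\sigma(x-2\theta+1)+2\sigma(1-\rho)\ge\sigma(2\theta+1-\ell-w).$$

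If $\ell=2\theta$, this gives $\Gamma\ge0$, a contradiction.

If $\ell=2\theta+1$, it gives $\Gamma\ge-\sigma$. Here $x<2q/3=2\theta+2/3$, so $u=\rho-\sigma>1/3$. By (12),
$$u=(\sqrt\rho-\sqrt\sigma)(\sqrt\rho+\sqrt\sigma)<\sqrt\rho-\sqrt\sigma<1-2\sqrt\sigma .$$
Thus $4\sigma<(1-u)^2$, and (18) yields
$$\Delta(S)/h^2<(1-u)(1-5u)+(1-u)^2=(1-u)(2-6u)<0.$$
This contradicts (9) and proves (3). Together with Proposition 5, it proves Theorem 1. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 2.** Put $s=n-a$. The divisor $k$ is allowed in (I). Any divisor allowed in (I) lies in $[s,2s]$. So the only other possibility is $2k$ when $s=k$, and this gives the same value $s^2$. Every $h$ allowed in (II) divides $k$. By (4), $e(n,s)=(3s-2k)^2$, and Theorem 1 gives the formula.

By (2), the minimum is attained by every $a$-element set $(G\setminus K)\cup V$, where $K$ is a subgroup of order $k$ and $V\subseteq K$ is sum-free. The sets proposed by Samotij and Sudakov have this form. ∎

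**Proof of Corollary 3.** Put $d=3a-n=2n-3s$. If $G$ has type I($p$), put $h_0=n/p$. In that case $\mu(n)=(p+1)h_0/3$, $a=\mu(n)+t$ and $d=h_0+3t$. For all other groups, $\mu(n)\le n/3$.

The cases $t=0$, $d=0$ and $a=n$ are trivial. We may therefore assume that $\mu(n)<a<n$ and $d>0$. We bound each candidate for $e(n,s)$.

*Candidates (I).* Here $k<n$, and $k/2\le s\le k$ gives $|3s-2k|\le s$. If $k\le n/3$, then $d\ge3s$, so the candidate is at most $d^2/9$. If $k=n/2$, then $p=2$, and the candidate equals $(h_0-3t)^2=d^2-12h_0t$.

*Candidates (II).* We need only consider positive ones. Then $s=h(j\pm u)$ with $j$ odd and $0\le u<1/5$. So $d=h(L\mp3u)$, where $L=2n/h-3j$ is odd. Since $d>0$, we have $L\ge1$.

If $L\ge3$, the candidate is at most $h^2(1-u)^2\le d^2/9$.

If $L=1$, then $n/h\equiv2\pmod3$. So $G$ has type I and $h\le h_0<d$, which forces $d=h(1+3u)$. The candidate then equals $(4h-d)(8h-5d)/9$. Both factors are positive and increase with $h$. So the candidate is at most
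$$(4h_0-d)(8h_0-5d)/9=d^2-4(3h_0t+t^2).$$

For groups not of type I, Theorem 1 now gives $f_G(a)\ge2d^2/9=2(a-n/3)^2$. For groups of type I($p$), it gives
$$f_G(a)\ge\min\Big\{3h_0t+\mathbf 1[p\ne2]t^2,\ \tfrac29(h_0+3t)^2\Big\}.$$
With $y=t/h_0$,
$$\tfrac29(h_0+3t)^2-(3h_0t+t^2)=\tfrac19h_0^2(9y^2-15y+2). \tag{19}$$
This is nonnegative for $0\le y\le\delta_0$ and negative for $\delta_0<y\le1$. This proves the lower bound in (1) for $t\le\delta_0h_0$. The construction in [SS], given after Theorem 1.4 there, attains the value in (1) for all $t\le2h_0/7$. Since $\delta_0<2/7$, (1) follows.

For sharpness, let $q$ be a power of $3$ with $q\ge3$. In $\mathbb Z_q$, the interval $\{q/3,\dots,2q/3\}$ has $q/3+1$ elements and exactly two Schur triples. So the constant $2$ in part 2 is best possible.

Finally, let $\delta_0<\delta\le1$. By the prime number theorem in arithmetic progressions, for large $q$ there is a prime $p\equiv2\pmod3$ with $\delta_0<p/q-1/3<\delta$. The group $\mathbb Z_{pq}$ has type I($p$), and $h_0=q$. The preimage of the above interval has $t=p-q/3$ and contains $2p^2=\frac29(h_0+3t)^2$ Schur triples. By (19), it violates (1), although $t<\delta h_0$. ∎

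## 7. Proof of Theorem 4

By (2), we must show that $M_3(s)$ is the maximum of $\mathrm{ST}(S)$ over $s$-element sets $S\subseteq\mathbb Z_3^r$.

A subgroup of order $h$, together with $s-h$ elements of one other coset, has at least $h^2+2(s-h)^2$ triples. A subgroup of order $k$ with a sum-free set of size $k-s\le k/3$ removed has $k^2-3ks+3s^2$ triples. So the maximum is at least $M_3(s)$.

For the upper bound, first note that
$$M_3(s)\ge\tfrac23s^2,\qquad M_3(s_0+s_1)\ge M_3(s_0)+2s_1^2\quad(0\le s_1\le s_0/2). \tag{20}$$
The first inequality follows from $\kappa(x)\ge3x^2/4$ and $3(1+2y^2)-2(1+y)^2=(1-2y)^2$. The second is Lemma 7 with $c=2$. When part 4 of that lemma is used, we have $x\le2$ and $x+y\le3$, and we need $M_3(s)\ge h^2\tau(s/h)$ for $h\le s\le3h$. This is an equality for $s\le2h$, and for $s\ge2h$ it follows from (4) with $k=3h$.

We now induct on $r$. If $s\ge2n/3$, the bound follows from (2). This covers $r=0$.

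If $n/3\le s\le2n/3$, we use the argument of [JR]. Let $A=G\setminus S$ and $a=|A|$. For $g\ne0$, a coset of $\langle g\rangle$ containing $j$ elements of $A$ contributes at least $j-1$ to $|A\cap(A+g)|$. Hence $|A\cap(A+g)|\ge a-n/3$ for all $g$, and $\mathrm{ST}(A)\ge a(a-n/3)$. By (2), this is the required bound.

Finally, let $\gamma=s/n<1/3$ and suppose that $\mathrm{ST}(S)>M_3(s)$. We use an eigenvalue estimate as in [SS]. Put $\hat S(\chi)=\sum_{g\in S}\chi(g)$, and let $\lambda$ be the largest value of $\operatorname{Re}\hat S(\chi)$ over nontrivial characters $\chi$. By Parseval's identity,
$$\tfrac23s^2<\mathrm{ST}(S)=\frac1n\sum_\chi|\hat S(\chi)|^2\operatorname{Re}\hat S(\chi)\le\gamma s^2+\lambda s(1-\gamma).$$
Hence $\lambda>s/2$. Let $K\cong\mathbb Z_3^{r-1}$ be the kernel of a character attaining $\lambda$, and put $s_1=|S\setminus K|$. Then $\lambda=s-3s_1/2$, so $s_1<s/3$. Lemma 6, the induction hypothesis and (20) give
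$$\mathrm{ST}(S)\le M_3(s-s_1)+2s_1^2\le M_3(s),$$
a contradiction. ∎
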